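\documentclass[letterpaper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,times}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\vol}{vol}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title[Duality between the pseudoeffective and the movable cone]{A short proof of the duality between the pseudoeffective and the movable cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the pseudoeffective cone of a compact K\"ahler manifold is dual to its movable cone, a theorem due to Witt Nystr\"om in the projective case and to Tosatti in general. The transcendental Morse inequality is obtained from a Perron envelope defined by a linear differential inequality, and the duality follows because a class that is nonnegative on the movable cone cannot decrease volumes. The only substantial inputs are the local Bedford--Taylor calculus of bounded plurisubharmonic functions and Demailly's regularization theorem, together with resolution of singularities. We use neither the Calabi--Yau theorem, nor regularity of envelopes, nor orthogonality of Zariski decompositions.
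\end{abstract}

\maketitle

\section{Introduction}

In \cite{WN} Witt Nystr\"om showed that pseudoeffectivity of a real $(1,1)$-class on a projective manifold can be tested against movable classes, as predicted by Boucksom--Demailly--P\u aun--Peternell \cite{BDPP}. Tosatti \cite{Tos} has recently removed the projectivity assumption. This paper gives a simpler proof, valid in the same generality.

Throughout, $X$ is a connected compact K\"ahler manifold of dimension $n$, and a modification $\mu:\tilde X\to X$ is a bimeromorphic holomorphic map from another such manifold. The classes of closed positive $(1,1)$-currents form a closed convex cone $\mathcal E\subset H^{1,1}_\R(X)$, the \emph{pseudoeffective cone}. We write $\alpha\le\beta$ when $\beta-\alpha\in\mathcal E$. Limits of K\"ahler classes are called \emph{nef}. The \emph{movable cone} $\mathcal M\subset H^{n-1,n-1}_\R(X)$ is the smallest closed convex cone containing $\mu_*(A_1\cdots A_{n-1})$ for all modifications $\mu:\tilde X\to X$ and all K\"ahler classes $A_i$ on $\tilde X$.

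\begin{thmA}
On every compact K\"ahler manifold, and in particular on every projective manifold, the cones $\mathcal E$ and $\mathcal M$ are dual under the Poincar\'e pairing.
\end{thmA}

As in earlier work, the proof passes through a lower bound for volumes.

\begin{definition}\label{def:vol}
For $\alpha\in H^{1,1}_\R(X)$ we set
$$\vol(\alpha):=\sup\{(A^n):\ \mu:\tilde X\to X\text{ a modification},\ A\text{ a K\"ahler class},\ A\le\mu^*\alpha\},$$
with the convention $\sup\emptyset=0$.
\end{definition}

This is the definition used in \cite{WN}. The bound in question is the transcendental Morse inequality, also proved in \cite{WN} for projective manifolds and in \cite{Tos} in general.

\begin{thmB}
If $\alpha$ and $\beta$ are nef classes on a compact K\"ahler manifold, then
$$\vol(\alpha-\beta)\ge(\alpha^n)-n(\alpha^{n-1}\cdot\beta).$$
\end{thmB}

The new ingredient is the following envelope.

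\begin{prop}\label{prop:key}
Let $\theta$ and $\omega$ be K\"ahler forms on $X$ and let $R>0$. Denote by $\mathcal F_R$ the set of bounded $\theta$-psh functions $u\le0$ such that
\begin{equation}\label{eq:constraint}
\theta+dd^cu\ge\Big(1+\frac uR\Big)\omega .
\end{equation}
Then $\mathcal F_R$ has a largest element $\phi_R$, and on the open set $\{\phi_R<0\}$ we have
\begin{equation}\label{eq:key}
(\theta+dd^c\phi_R)^n\le n\,(\theta+dd^c\phi_R)^{n-1}\wedge\omega .
\end{equation}
\end{prop}

Condition \eqref{eq:constraint} always has the bounded solution $u=-R$, and as $R\to\infty$ it turns into $\theta+dd^cu\ge\omega$, which describes the positive currents in $[\theta]-[\omega]$. To see why \eqref{eq:key} is to be expected, suppose that $\phi_R$ were smooth. At a point where $\phi_R<0$, the form $\theta+dd^c\phi_R$ cannot be strictly larger than $\omega$, or we could add a small bump to $\phi_R$. So one of its eigenvalues relative to $\omega$ is at most $1$, which gives \eqref{eq:key}. The actual proof replaces the bump by balayage on a small ball, and does not even need $\phi_R$ to be continuous.

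The total masses of the two sides of \eqref{eq:key} differ by the right hand side of the Morse inequality for $[\theta]$ and $[\omega]$. If this number is positive, at least that much mass must therefore lie on $\{\phi_R=0\}$, where it survives as $R\to\infty$.

Proposition \ref{prop:key} is proved in Section \ref{sec:key}, Theorem B in Section \ref{sec:B} and Theorem A in Section \ref{sec:A}. Further known consequences of the two theorems, such as the differentiability of the volume and the description of $\mathcal M$ by balanced metrics, can be found in \cite{WN,Tos} and are not needed here.

\subsection{Related work}

For real N\'eron--Severi classes on a projective manifold the duality was proved in \cite{BDPP}. On K\"ahler manifolds Popovici \cite{Pop}, sharpening a result of Xiao \cite{Xiao}, showed that $\alpha-\beta$ is big when the right hand side in Theorem B is positive.

The argument closest to ours is that of \cite{WN}. From it we take the plan of following Monge--Amp\`ere mass along a decreasing family of bounded envelopes. There the class $\beta$ is subtracted by means of obstacles that acquire a pole along an ample divisor, so $X$ has to be projective. The proof invokes the regularity of envelopes \cite{BD}, Monge--Amp\`ere theory in big classes \cite{BEGZ}, and Boucksom's theorem \cite{Bou} that a limit of big classes with volumes bounded away from zero is big. The last result rests on \cite{DP} and thus on the Calabi--Yau theorem. We keep the obstacle fixed and vary the positivity condition instead, and none of these results is used.

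Tosatti \cite{Tos} replaces the divisor by a current supported on a Lebesgue null set. He concentrates mass on that set using the Calabi--Yau theorem, and then finds a current in $\alpha-\beta$ by a Hahn--Banach argument involving Gauduchon metrics and the absolutely continuous parts of currents. In our proof Proposition \ref{prop:key} and a monotone limit take the place of these three steps. Another proof of the projective case, by heat kernel methods, is contained in the work of Liu--Ma--Marinescu--Qin \cite{LMMQ} on a stronger Morse inequality.

To pass from the Morse inequality to the duality, both \cite{WN} and \cite{Tos} rely on the argument of \cite{BDPP} as presented in Boucksom's appendix to \cite{WN}. It goes through positive intersection products, the orthogonality relation, the Khovanskii--Teissier inequality and the bigness criterion of \cite{Bou}. We keep only its first step, the expansion of the Morse inequality with a uniform quadratic error, which is due to \cite[\S4]{BDPP} and \cite{BFJ}. Summing that estimate along a segment already gives Theorem A.

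\section{Preliminaries}

Everything in this section is classical.

\subsection{$\theta$-psh functions}

Let $\theta$ be a K\"ahler form. A function $u\not\equiv-\infty$ on $X$ is \emph{$\theta$-psh} if $\tau+u$ is plurisubharmonic (psh) for each local potential $\tau$ of $\theta$. We then write $u\in PSH(X,\theta)$ and $\theta_u:=\theta+dd^cu$. Two $\theta$-psh functions that agree almost everywhere are equal, and the set of $\theta$-psh functions with values in $[-R,0]$ is compact in $L^1(X)$. A decreasing sequence in $PSH(X,\theta)$ either tends to $-\infty$ everywhere, or converges pointwise and in $L^1$ to a $\theta$-psh function.

We say that $\psi\in PSH(X,\theta)$ has \emph{logarithmic poles} if $\{\psi=-\infty\}$ is an analytic set outside which $\psi$ is smooth, and if there is a composition $\mu:\tilde X\to X$ of blow-ups with smooth centers such that locally $\psi\circ\mu=\lambda\log|g|^2+f$, with $\lambda>0$, $g$ holomorphic and $f$ smooth. We use Demailly's regularization theorem \cite{Dem92} in the form given in \cite[Thm.~3.2]{DP}, which incorporates resolution of singularities.

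\begin{thm}\label{thm:dem}
Let $\omega$ be a K\"ahler form and let $\phi\in PSH(X,\theta)$ satisfy $\theta_\phi\ge\omega$. Then $\phi$ is the pointwise limit of a decreasing sequence of $\theta$-psh functions $\psi_k$ with logarithmic poles such that $\theta_{\psi_k}\ge(1-\e_k)\omega$, where $\e_k\to0$.
\end{thm}

\subsection{Monge--Amp\`ere measures}

For bounded psh functions $U_1,\dots,U_p$ on an open set $G\subset\C^n$, Bedford and Taylor define a closed positive current $dd^cU_1\wedge\dots\wedge dd^cU_p$, symmetric and additive in the $U_i$. We need three of its properties. For (a) and (c) see \cite[\S2 and Prop.~9.1]{BT82}, and for (b) see \cite[\S4]{BT87}.

\begin{thm}\label{thm:BT}
Let all the functions below be bounded and psh on $G$.
\begin{itemize}
\item[(a)] If $U_i^k$ decreases to $U_i$ for $0\le i\le n$, then the measures $U_0^k\,dd^cU_1^k\wedge\dots\wedge dd^cU_n^k$ converge weakly to $U_0\,dd^cU_1\wedge\dots\wedge dd^cU_n$.
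\item[(b)] For $1\le p\le n$ we have $\one_{\{U>V\}}(dd^c\max(U,V))^p=\one_{\{U>V\}}(dd^cU)^p$.
\item[(c)] Given $U$ and an open ball $B\Subset G$, there is a bounded psh function $W\ge U$ on $G$ such that $W=U$ on $G\setminus B$ and $(dd^cW)^n=0$ on $B$.
\end{itemize}
\end{thm}

Applying (b) to $\max(U+\delta,V)$ on the sets $\{U+\delta>V\}$ and $\{U+\delta<V\}$, and letting $\delta\searrow0$, gives
\begin{equation}\label{eq:max}
dd^c\max(U,V)\ge\one_{\{U\ge V\}}dd^cU+\one_{\{U<V\}}dd^cV.
\end{equation}
We also need the simplest form of the comparison principle.

\begin{lem}\label{lem:comp}
Let $U,V,U_1,\dots,U_{n-1}$ be bounded psh functions on $G$, and put $\Theta:=dd^cU_1\wedge\dots\wedge dd^cU_{n-1}$. Suppose that $U\le V$ on an open ball $B\Subset G$ and that $(V-U)|_B$ tends to $0$ at $\partial B$. Then
$$\int_Bdd^cV\wedge\Theta\le\int_Bdd^cU\wedge\Theta .$$
\end{lem}

\begin{proof}
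For $\delta>0$ the function $V_\delta:=\max(U+\delta,V)$ on $B$ equals $U+\delta$ outside a compact set. Hence $\int_Bdd^cV_\delta\wedge\Theta=\int_Bdd^cU\wedge\Theta$ by Stokes' theorem. As $\delta\searrow0$ we have $V_\delta\searrow V$ on $B$. We conclude by Theorem \ref{thm:BT}(a), since the mass of an open set is lower semicontinuous under weak convergence of positive measures.
\end{proof}

\subsection{Volumes}

A pseudoeffective class has nonnegative intersection with any product of $n-1$ nef classes. Consequently an intersection number of nef classes does not decrease when one factor is replaced by a larger nef class. Moreover, pseudoeffectivity is preserved by pull-back and push-forward under modifications. It is thus immediate from Definition \ref{def:vol} that $\vol(\alpha)$ is finite, and that $\vol(\alpha)>0$ implies $\alpha\in\mathcal E$. By composing modifications we also get
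\begin{equation}\label{eq:mono}
\vol(\tilde\alpha)\le\vol(\alpha)\qquad\text{if }\tilde\alpha\le\mu^*\alpha\text{ for a modification }\mu:\tilde X\to X.
\end{equation}

\begin{lem}\label{lem:vol}
Let $\psi$ have logarithmic poles and let $\eta$ be a smooth closed real $(1,1)$-form. If $T:=\eta+dd^c\psi$ dominates a K\"ahler form, then
$$\int_{\{\psi>-\infty\}}T^n\le\vol([\eta]).$$
\end{lem}

\begin{proof}
Say $T\ge\omega$, and let $\mu$ be as in the definition of logarithmic poles. By the Poincar\'e--Lelong formula, $\mu^*T$ is the sum of an effective $\R$-divisor and a smooth closed form $\tilde\eta$. We have $\tilde\eta\ge\mu^*\omega$ off the divisor, hence everywhere, and $\int_{\tilde X}\tilde\eta^n=\int_{\{\psi>-\infty\}}T^n$. Since $\mu$ is a composition of blow-ups with smooth centers, $\mu^*[\omega]-F$ is K\"ahler for the class $F$ of some effective $\R$-divisor. For $0<\e<1$ the class
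$$[\tilde\eta]-\e F=[\tilde\eta-\e\mu^*\omega]+\e(\mu^*[\omega]-F)$$
is then K\"ahler and at most $\mu^*[\eta]$. Now let $\e\to0$.
\end{proof}

\section{Proof of Proposition \ref{prop:key}}\label{sec:key}

\begin{proof}
By \eqref{eq:max} the family $\mathcal F_R$ is stable under taking the maximum of two functions. Its subset $\{u\in\mathcal F_R:u\ge-R\}$ contains $-R$, and is compact in $L^1$ because \eqref{eq:constraint} passes to $L^1$ limits. Let $\phi=\phi_R$ maximize $\int_Xu\,\omega^n$ on this subset. For any $u\in\mathcal F_R$ the function $\max(u,\phi)$ lies in the same subset, so it equals $\phi$. Thus $\phi$ is the largest element of $\mathcal F_R$.

Fix $\delta>0$ and a point $x$ with $\phi(x)<0$. Choose a coordinate neighborhood $G$ of $x$ on which
$$\omega\le\omega_0:=dd^c|z|^2\le(1+\delta)\omega$$
and on which $\theta$ has a bounded smooth potential $\tau$, normalized so that $0<\tau(x)<-\phi(x)$. Since $\phi$ is upper semicontinuous, after shrinking $G$ we have
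$$U:=\tau+\phi<0<\tau\qquad\text{on }G.$$
Let $B\Subset G$ be any open ball, and write $B=\{\rho<0\}$ with $\rho=|z-a|^2-r^2$. Let $W$ be the function associated with $U$ and $B$ by Theorem \ref{thm:BT}(c). The maximum principle gives $W\le0$. We claim that
\begin{equation}\label{eq:sandwich}
W+\rho\le U\le W\qquad\text{on }B.
\end{equation}

Only the first inequality needs proof. Define
$$v:=\begin{cases}\max(U,W+\rho)-\tau&\text{on }B,\\ \phi&\text{on }X\setminus B.\end{cases}$$
As $W+\rho$ is psh on $G$ and equals $U$ on $\partial B$, the usual gluing lemma shows that $v$ is $\theta$-psh. It is bounded, and $v\le0$ because $W\le0<\tau$. Since $dd^c(W+\rho)\ge\omega$, on $B$ we get from \eqref{eq:max} that
$$\theta_v\ge\one_{\{v=\phi\}}\theta_\phi+\one_{\{v>\phi\}}\omega\ge\Big(1+\frac vR\Big)\omega .$$
So $v$ satisfies \eqref{eq:constraint} on $B$, and clearly also outside $\overline B$. It then does so on all of $X$, because $\theta_v\ge0$ and the right hand side of \eqref{eq:constraint} puts no mass on $\partial B$. Hence $v\in\mathcal F_R$, so $v\le\phi$, which proves \eqref{eq:sandwich}.

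Put $S:=dd^cU=\theta_\phi$ and $S':=dd^cW$. Since $\rho$ vanishes on $\partial B$, Lemma \ref{lem:comp} applies to both inequalities in \eqref{eq:sandwich}. For every product $\Theta$ of $n-1$ factors taken from $S$, $S'$ and $\omega_0$, it gives
\begin{equation}\label{eq:masses}
0\le\int_B(S-S')\wedge\Theta\le\int_B\omega_0\wedge\Theta .
\end{equation}
We now use in turn that $(S')^n=0$ on $B$, the upper bound in \eqref{eq:masses}, and the lower bound in \eqref{eq:masses} once for each factor $S'$:
\begin{align*}
\int_BS^n&=\sum_{p=0}^{n-1}\int_B(S-S')\wedge S^{n-1-p}\wedge(S')^p\\
&\le\sum_{p=0}^{n-1}\int_B\omega_0\wedge S^{n-1-p}\wedge(S')^p\le n\int_B\omega_0\wedge S^{n-1}.
\end{align*}

The signed measure $\nu:=\theta_\phi^n-n(1+\delta)\,\theta_\phi^{n-1}\wedge\omega$ therefore satisfies $\nu(B)\le0$ for every ball $B\Subset G$. In other words, its convolution with the normalized indicator function of $\{|z|<r\}$ is nonpositive where defined. Letting $r\to0$ gives $\nu\le0$ on $G$. As $x$ was arbitrary, $\nu\le0$ on $\{\phi<0\}$, and letting $\delta\to0$ yields \eqref{eq:key}.
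\end{proof}

\section{Proof of Theorem B}\label{sec:B}

\begin{proof}
It suffices to show that for K\"ahler classes $\alpha,\beta$ and $0<s<1$ we have
\begin{equation}\label{eq:goal}
\vol(\alpha-s\beta)\ge c:=(\alpha^n)-n(\alpha^{n-1}\cdot\beta).
\end{equation}
Indeed, if $\alpha$ and $\beta$ are only nef, take a K\"ahler class $\kappa$ and apply \eqref{eq:goal} to $\alpha+\e\kappa$ and $s^{-1}(\beta+\e\kappa)$. The left hand side is then exactly $\vol(\alpha-\beta)$, and on the right we let $\e\to0$ and $s\to1$.

To prove \eqref{eq:goal} we may assume $c>0$. Choose K\"ahler forms $\theta\in\alpha$ and $\omega\in\beta$. For bounded $u\in PSH(X,\theta)$ consider the signed measure
$$M(u):=\theta_u^n-n\,\theta_u^{n-1}\wedge\omega,$$
whose total mass is $c$ by Stokes' theorem. For any $u\in PSH(X,\theta)$, and also for $u\equiv-\infty$, set
$$\hat u:=\max(u,-1),\qquad J(u):=\int_X(1+\hat u)\,M(\hat u).$$
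Locally $1+\hat u$ is the sum of a bounded psh function and a fixed smooth function. So by Theorem \ref{thm:BT}(a), $J$ is continuous along decreasing sequences.

Let $\phi_R$ be given by Proposition \ref{prop:key}. By Theorem \ref{thm:BT}(b) the measures $M(\hat\phi_R)$ and $M(\phi_R)$ agree on $\{\phi_R>-1\}$, and $1+\hat\phi_R$ vanishes elsewhere. Hence
$$J(\phi_R)=\int_X(1+\hat\phi_R)\,M(\phi_R)=c+\int_{\{\phi_R<0\}}\hat\phi_R\,M(\phi_R)\ge c,$$
since \eqref{eq:key} says that $M(\phi_R)\le0$ on $\{\phi_R<0\}$.

The families $\mathcal F_R$ shrink as $R$ grows, so $\phi_R$ decreases to a limit $\phi\le0$ as $R\to\infty$, and $J(\phi)\ge c>0$. Since $J(-\infty)=0$, it follows that $\phi\in PSH(X,\theta)$. Thus $\phi_R\to\phi$ and $\phi_R/R\to0$ in $L^1$, and \eqref{eq:constraint} gives in the limit
$$\theta_\phi\ge\omega .$$

Let $\psi_k\searrow\phi$ be as in Theorem \ref{thm:dem}. For large $k$ the current $T_k:=\theta_{\psi_k}-s\omega$, which lies in $\alpha-s\beta$, dominates a K\"ahler form. On the open set $\{\psi_k>-1\}$ the forms $0\le T_k\le\theta_{\psi_k}$ are smooth, and
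$$\theta_{\psi_k}^n-T_k^n=s\omega\wedge\sum_{p=0}^{n-1}\theta_{\psi_k}^{n-1-p}\wedge T_k^p\le n\,\theta_{\psi_k}^{n-1}\wedge\omega .$$
That is, $M(\hat\psi_k)\le T_k^n$ on this set. Lemma \ref{lem:vol} now gives
$$J(\psi_k)\le\int_{\{\psi_k>-1\}}(1+\psi_k)\,T_k^n\le\Big(1+\sup_X\hat\psi_k\Big)\vol(\alpha-s\beta).$$
For each $\e>0$ the compact sets $\{\psi_k\ge\e\}$ decrease to the empty set, so we have $\lim_k\sup_X\hat\psi_k\le0$. Since $J(\psi_k)\to J(\phi)\ge c$, we obtain \eqref{eq:goal}.
\end{proof}

\section{From the Morse inequality to duality}\label{sec:A}

\begin{lem}\label{lem:step}
Let $\gamma\in H^{1,1}_\R(X)$ be nonnegative on $\mathcal M$, and let $\kappa$ be a K\"ahler class such that $\kappa\pm\gamma$ are K\"ahler. Put $C:=n2^n(\kappa^n)$. Then for every class $\alpha\le\kappa$ and every $t\in[0,1]$,
$$\vol(\alpha+t\gamma)\ge\vol(\alpha)-Ct^2 .$$
\end{lem}

\begin{proof}
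We may assume $\vol(\alpha)>0$. Let $\mu:\tilde X\to X$ be a modification and $A\le\mu^*\alpha$ a K\"ahler class. Write $\tilde\kappa:=\mu^*\kappa$ and $\tilde\gamma:=\mu^*\gamma$. Then $A+t\tilde\gamma$ is the difference of the nef classes $A+t\tilde\kappa$ and $t(\tilde\kappa-\tilde\gamma)$. By \eqref{eq:mono} and Theorem B on $\tilde X$,
$$\vol(\alpha+t\gamma)\ge\vol(A+t\tilde\gamma)\ge\big((A+t\tilde\kappa)^n\big)-nt\big((A+t\tilde\kappa)^{n-1}\cdot(\tilde\kappa-\tilde\gamma)\big).$$
We expand both terms. The classes $A$, $\tilde\kappa$ and $\tilde\kappa-\tilde\gamma$ are nef, with $A\le\tilde\kappa$ and $\tilde\kappa-\tilde\gamma\le2\tilde\kappa$, so
\begin{align*}
\big((A+t\tilde\kappa)^n\big)&\ge(A^n)+nt(A^{n-1}\cdot\tilde\kappa),\\
\big((A+t\tilde\kappa)^{n-1}\cdot(\tilde\kappa-\tilde\gamma)\big)&\le\big(A^{n-1}\cdot(\tilde\kappa-\tilde\gamma)\big)+2^nt(\kappa^n).
\end{align*}
Therefore
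$$\vol(\alpha+t\gamma)\ge(A^n)+nt(A^{n-1}\cdot\tilde\gamma)-Ct^2.$$
By hypothesis $(A^{n-1}\cdot\tilde\gamma)=(\mu_*(A^{n-1})\cdot\gamma)\ge0$. It remains to take the supremum over $\mu$ and $A$.
\end{proof}

\begin{proof}[Proof of Theorem A]
If $\gamma\in\mathcal E$, then $\mu^*\gamma$ is pseudoeffective for every modification $\mu$. So $\gamma$ is nonnegative on the generators of $\mathcal M$, and hence on $\mathcal M$.

Conversely, let $\gamma$ be nonnegative on $\mathcal M$, and let $\sigma$ be any K\"ahler class. Choose a K\"ahler class $\kappa$ so large that $\kappa\pm\gamma$, $\kappa-\sigma$ and $\kappa-\sigma-\gamma$ are K\"ahler. Then $\sigma+s\gamma\le\kappa$ for all $s\in[0,1]$. Given $m\ge1$, apply Lemma \ref{lem:step} with $t=1/m$ to the classes $\alpha=\sigma+\frac jm\gamma$, $0\le j<m$. Adding the resulting inequalities gives
$$\vol(\sigma+\gamma)\ge\vol(\sigma)-\frac Cm\ge(\sigma^n)-\frac Cm .$$
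This is positive for large $m$, so $\sigma+\gamma\in\mathcal E$. Since $\mathcal E$ is closed, letting $\sigma\to0$ shows that $\gamma\in\mathcal E$.

Thus $\mathcal E$ is the dual cone of $\mathcal M$. As $\mathcal M$ is a closed convex cone, it is in turn the dual cone of $\mathcal E$.
\end{proof}

\end{document}
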